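\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lam}{\lambda}
\newcommand{\lv}{{\boldsymbol\lambda}}
\newcommand{\kv}{{\mathbf k}_0}
\newcommand{\vnm}{V_{n,m}}
\newcommand{\gnm}{G_{n,m}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\intl}{\int\limits}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Injectivity of composite cosine transforms]{Injectivity of Composite Cosine Transforms via Gaussian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

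\begin{abstract}
Ournycheva and Rubin found a condition for injectivity of the composite cosine transforms on the Grassmann manifold $G_{n,m}$, and showed that it is also necessary when $2m\le n$. Their proof rests on the Fourier analysis of zeta distributions on matrix spaces. We give a short elementary proof of the whole theorem. Both halves follow from one Gaussian integral, which the Gram--Schmidt process turns into a product of one-dimensional integrals. All integrals converge absolutely, and no Fourier transform, Radon transform, analytic continuation or representation theory is used. Alesker's injectivity criterion for the $\lambda$-cosine transform is a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an even integrable function on the sphere $S^{n-1}$, and let $\re\lam>-1$. It is a basic fact in convex geometry and in the theory of Banach spaces that $f$ is determined by its $\lam$-cosine transform
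\begin{equation}\label{sphere}
(T^\lam f)(u)=\intl_{S^{n-1}} f(v)\,|u\cdot v|^\lam\,dv,
\end{equation}
unless $\lam=0,2,4,\dots$; see, e.g., \cite{Ko}, \cite{OPR}. The exceptional values can be read off the Funk--Hecke formula. If $dv$ has total mass one and $P$ is a spherical harmonic of even degree $k$, then
\begin{equation}\label{FH}
T^\lam P=\frac{\Gamma\big(\frac n2\big)\,\Gamma\big(\frac{\lam+1}2\big)}
{2^{k/2}\,\pi^{1/2}\,\Gamma\big(\frac{\lam+k+n}2\big)}\;
\lam(\lam-2)\cdots(\lam-k+2)\,P .
\end{equation}

To pass to the Grassmann manifold $\gnm$, one replaces $u$ and $v$ by orthonormal $m$-frames and $u\cdot v$ by $\det(v'u)$. Matheron \cite{Mat} expected that the case $\lam=1$ would remain injective, but Goodey and Howard \cite{GH} showed that in higher rank it does not. The range was determined by Alesker and Bernstein \cite{AB} for $\lam=1$ and by Alesker \cite{A} in general, by means of representation theory. All the eigenvalues were later computed by Zhang \cite{Zh}, using Cherednik operators, and by \'Olafsson and Pasquale \cite{OP}, using spectrum generating operators.

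Ournycheva and Rubin \cite{OR1}, \cite{OR2} placed these operators in a larger family $T^\lv$, $\lv\in\bbc^m$, whose kernels are the composite powers $(u'vv'u)^\lv$. Their main result is the injectivity theorem stated below as Theorem \ref{main}. They prove it by continuing certain zeta integrals analytically in $\lv$ and establishing two functional equations for the Fourier transforms of the corresponding distributions. In \cite{OR2} one of these equations is obtained from the Radon transform on matrix spaces. The Fourier method was developed further in \cite{Ru1}, \cite{Ru2}.

In this article we derive the theorem from a single identity. Let $X$ and $Y$ be independent Gaussian $n\times m$ matrices, and let $P$ be a polynomial with $P(xg)=\det(g)^kP(x)$, where $k$ is even. Then
\begin{equation}\label{intro}
\E\big[(X'vv'X)^\lv\,P(X+iY)\big]=b_k(\lv)\,P(v)
\end{equation}
with an explicit constant $b_k(\lv)$. The reason is that, in the basis produced by the Gram--Schmidt process, most entries of $X+iY$ are rotation invariant complex variables on which the weight does not depend. Such entries can be replaced by zero, and a triangular determinant remains. If no $b_k(\lv)$ vanishes, then \eqref{intro} converts $T^\lv$ into convolutions with the kernels $\det(w'v)^k$, which form an approximate identity after normalization. If some $b_k(\lv)$ vanishes, then the transposed form of \eqref{intro} shows that $T^\lv$ annihilates the harmonic $P$.

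The ingredients are classical. The Gram--Schmidt factorization of a Gaussian matrix is Bartlett's decomposition \cite[Theorem 3.2.14]{Mu}. Averaging $P(X+iY)$ over $Y$ is a standard way to form Hermite polynomials; on these see \cite{J}. For $m=1$, \eqref{intro} is the familiar formula for the Hermite coefficients of a ridge function; cf. \cite{DFS}. Hermite expansions of Gaussian determinants are studied in \cite{N}, and the factors of $b_k(\lv)$ are akin to those in Cayley's identity \cite{CSS}. Large powers as approximate identities go back to Landau; for a related use see the introduction to \cite{Zh}. The earlier argument closest to ours is \cite[Lemma 4.2]{OR1}, where $T^\lv1$ is found by evaluating a Gaussian integral in two ways. It amounts to the case $k=0$ of \eqref{intro}. What we add is the identity for all even $k$, its triangular evaluation, and its use for injectivity.

Section 2 contains the background, with proofs, and Section 3 the statements. The basic identity is established in Section 4 and applied in Section 5. No result of the papers mentioned above is assumed.

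\section{Preliminaries}

\subsection{Notation}
We write $x'$ for the transpose of a matrix $x$ and $\|x\|$ for its Euclidean norm. For $p\ge m$, the Stiefel manifold $V_{p,m}=\{v\in\bbr^{p\times m}:v'v=I_m\}$ carries the $O(p)$-invariant probability measure $dv$, which we call uniform. The space $L^\flat(\vnm)$ consists of the integrable functions satisfying $f(v\gamma)=f(v)$ for $\gamma\in O(m)$. It is identified with $L^1(\gnm)$.

Let $\Omega$ be the cone of positive definite $m\times m$ matrices, and let $T_m$ be the group of upper triangular $m\times m$ matrices with positive diagonal. A matrix $x\in\bbr^{p\times m}$ of rank $m$ has the unique Gram--Schmidt and polar factorizations
\begin{equation}\label{fact}
x=ut=vr^{1/2},\qquad u,v\in V_{p,m},\quad t\in T_m,\quad r=x'x=t't\in\Omega .
\end{equation}

\subsection{The composite power function}
For $\lv=(\lam_1,\dots,\lam_m)\in\bbc^m$ and $r=t't\in\Omega$, $t\in T_m$, put
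\[
r^\lv=\prod_{j=1}^m t_{j,j}^{\lam_j}.
\]
In terms of the leading principal minors $\Delta_j$ of $r$, with $\Delta_0=1$, this is $\prod_j(\Delta_j/\Delta_{j-1})^{\lam_j/2}$. For singular $r$, which will occur only on null sets, put $r^\lv=0$. The definition gives $|r^\lv|=r^{\re\lv}$ and
\begin{equation}\label{power}
(s'rs)^\lv=(s's)^\lv\,r^\lv\quad(s\in T_m),\qquad
r^\lv\,(\det r)^{k/2}=r^{\lv+\kv},
\end{equation}
where $\kv=(k,\dots,k)$. We shall use the notation
\[
\alpha_j=\lam_j+m-j,\qquad
\frL=\{\lv\in\bbc^m:\ \re\alpha_j>-1\ \text{ for } j=1,\dots,m\}.
\]

\subsection{Gaussian matrices}
A real random matrix is called \emph{Gaussian} if its entries are independent standard normal variables. Its law is invariant under left and right multiplication by orthogonal matrices, and the transpose of a Gaussian matrix is Gaussian.

A \emph{complex normal} variable is $\zeta=\xi+i\eta$, where $\xi,\eta$ are independent and standard normal. Since $e^{i\theta}\zeta$ has the same law as $\zeta$,
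\begin{equation}\label{circ}
\E[\zeta^a\,\overline\zeta^{\,b}]=0\qquad\text{for integers } a>b\ge0 .
\end{equation}
Let $\zeta_1,\dots,\zeta_N$ be independent complex normal variables, and let $q$ be a polynomial with integrable random coefficients that are jointly independent of $(\zeta_1,\dots,\zeta_N)$. By \eqref{circ}, only the constant term survives averaging:
\begin{equation}\label{erase}
\E\,q(\zeta_1,\dots,\zeta_N)=\E\,q(0,\dots,0).
\end{equation}

\begin{lemma}[Bartlett]\label{bart}
Let $X=ut=vr^{1/2}$ be the factorizations \eqref{fact} of a Gaussian $p\times m$ matrix, $p\ge m$. The entries $t_{l,j}$, $l\le j$, are independent. They are standard normal for $l<j$, and $t_{j,j}$ has density proportional to $s^{p-j}e^{-s^2/2}$ on $(0,\infty)$. Moreover, $u$ is uniform and independent of $t$, and $v$ is uniform and independent of $r$.
\end{lemma}

\begin{proof}
Almost surely $X$ has rank $m$. Condition on its first $j-1$ columns. This fixes the first $j-1$ columns of $u$, which we extend to an orthonormal basis of $\bbr^p$. In this basis the $j$th column of $X$ has independent standard normal coordinates. The first $j-1$ of them are $t_{1,j},\dots,t_{j-1,j}$, and $t_{j,j}$ is the norm of the remaining $p-j+1$. So the $j$th column of $t$ has the stated law, whatever the preceding columns are.

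For $\gamma\in O(p)$, the Gaussian matrix $\gamma X$ has the factors $(\gamma u,t)$ and $(\gamma v,r)$. Averaging over $\gamma$ gives the last assertion.
\end{proof}

For $\re\alpha>-1$ put
\begin{equation}\label{I}
I(\alpha)=\intl_0^\infty s^\alpha e^{-s^2/2}\,ds
=2^{(\alpha-1)/2}\,\Gamma\Big(\frac{\alpha+1}2\Big)\neq0 .
\end{equation}
Let $\lv\in\frL$, and let $X$ be as in the lemma. Since $(X'X)^\lv=\prod_j t_{j,j}^{\lam_j}$ and $\|X\|=\|t\|$, the product of $(X'X)^\lv$ with any polynomial in $X$ is integrable, and
\begin{equation}\label{M}
M_p(\lv):=\E\,(X'X)^\lv=\prod_{j=1}^m\frac{I(\lam_j+p-j)}{I(p-j)}\neq0 .
\end{equation}

\section{Main results}

Let $n>m\ge1$. The \emph{composite cosine transform} of a function $f$ on $\vnm$ is
\begin{equation}\label{T}
(T^\lv f)(u)=\intl_{\vnm}f(v)\,(u'vv'u)^\lv\,dv,\qquad u\in\vnm .
\end{equation}

\begin{definition}
We denote by $\cP_k$ the space of complex polynomials $P$ on $\bbr^{n\times m}$ that are \emph{determinantally homogeneous of degree} $k$, that is, $P(xg)=\det(g)^kP(x)$ for $g\in GL(m,\bbr)$. Those which are also harmonic on $\bbr^{nm}$ and $O(m)$ right-invariant form the subspace $\cH_k$; cf. \cite{Herz}.
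\end{definition}

The homogeneity relation is a polynomial identity, so it holds for all complex matrices $x$ and $g$. For even $k$ it implies right invariance. For odd $k$ it forces $\cH_k=\{0\}$.

The following is the main theorem of Ournycheva and Rubin \cite[Theorem 3.3]{OR2}.

\begin{theorem}\label{main}
Let $n>m\ge1$ and $\lv\in\frL$, so that $\re\lam_j>j-m-1$ for all $j$. Then $T^\lv$ is bounded on $L^1(\vnm)$, and the following hold.
\begin{enumerate}
\item[(i)] If none of the numbers $\alpha_j=\lam_j+m-j$ belongs to $\{0,2,4,\dots\}$, then $T^\lv$ is injective on $L^\flat(\vnm)$.
\item[(ii)] If $\alpha_j\in\{0,2,4,\dots\}$ for some $j$, then $T^\lv$ annihilates $\cH_k$ for every $k>\alpha_j$, in particular for every $k>\max_l\re\alpha_l$. If in addition $2m\le n$, then $T^\lv$ is not injective on $L^\flat(\vnm)$.
\end{enumerate}
\end{theorem}

When $\lam_1=\dots=\lam_m=\lam$, the kernel in \eqref{T} is $|\det(v'u)|^\lam$, and $T^\lv$ becomes the $\lam$-cosine transform $T^\lam$ on $\gnm$. As in \cite[Theorem 3.4]{OR2}, one then recovers a result of Alesker \cite{A}.

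\begin{theorem}\label{main2}
Let $n>m\ge1$ and $\re\lam>-1$. The operator $T^\lam$ fails to be injective on $L^1(\gnm)$ exactly for $\lam=0,2,4,\dots$ when $\min(m,n-m)=1$, and exactly for $\lam=0,1,2,\dots$ when $\min(m,n-m)>1$.
\end{theorem}

\section{Gaussian integrals and the composite cosine transforms}

From now on $\lv\in\frL$, the integer $k\ge0$ is even, and $X,Y$ are independent Gaussian $n\times m$ matrices. For fixed $v\in\vnm$ the square matrices $v'X$ and $X'v$ are Gaussian. Hence they are almost surely invertible, and the products of $(X'vv'X)^\lv$ and of $(v'XX'v)^\lv$ with any polynomial in $X,Y$ are integrable.

\subsection{Separation of the radial part}
Write $X=ut$ as in \eqref{fact}. By \eqref{power},
\begin{equation}\label{radial}
(X'vv'X)^\lv=(t't)^\lv\,(u'vv'u)^\lv .
\end{equation}
Take absolute values and then expectations. By Lemma \ref{bart} and \eqref{M},
\[
\intl_{\vnm}\big|(u'vv'u)^\lv\big|\,du=\frac{M_m(\re\lv)}{M_n(\re\lv)}<\infty
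\qquad\text{for every } v\in\vnm .
\]
So for $f\in L^1(\vnm)$ the integral \eqref{T} converges absolutely for almost all $u$, and $T^\lv$ is bounded on $L^1(\vnm)$.

\begin{lemma}\label{polar}
For $P\in\cP_k$ and $u\in\vnm$,
\[
\E\big[(u'XX'u)^\lv\,P(X)\big]=M_n(\lv+\kv)\,(T^\lv P)(u).
\]
\end{lemma}

\begin{proof}
Write $X=vr^{1/2}$. The matrix $v'u$ is almost surely invertible, because $X'u=r^{1/2}v'u$ is. Factor it as $v'u=\gamma s$ with $\gamma\in O(m)$, $s\in T_m$. Then $u'XX'u=s'(\gamma'r\gamma)s$ and $s's=u'vv'u$. Since $P(X)=P(v)(\det r)^{k/2}$, \eqref{power} gives
\[
(u'XX'u)^\lv\,P(X)=P(v)\,(u'vv'u)^\lv\,(\gamma'r\gamma)^{\lv+\kv}.
\]
Here $\gamma$ depends only on $v$, which is uniform and independent of $r$. For fixed $\gamma$, the matrix $\gamma'r\gamma=(X\gamma)'(X\gamma)$ has the same law as $r$. Thus the last factor has mean $M_n(\lv+\kv)$ for fixed $v$, and it remains to integrate in $v$.
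\end{proof}

\subsection{The basic identity}
We need one integral in a single variable. For a standard normal $\eta$, let $h_k(s)=\E(s+i\eta)^k$. This is an even monic polynomial of degree $k$, the Hermite polynomial.

\begin{lemma}\label{herm}
For $\re\alpha>-1$,
\[
\intl_0^\infty s^\alpha\,h_k(s)\,e^{-s^2/2}\,ds=\alpha(\alpha-2)\cdots(\alpha-k+2)\,I(\alpha),
\]
where the product of $k/2$ factors is empty if $k=0$.
\end{lemma}

\begin{proof}
Since $I(\alpha+2)=(\alpha+1)I(\alpha)$, the integral divided by $I(\alpha)$ is a monic polynomial in $\alpha$ of degree $k/2$. For $\alpha=0,2,\dots,k-2$ the integrand is even, so the integral is a constant multiple of
\[
\E\big[\xi^\alpha(\xi+i\eta)^k\big]=2^{-\alpha}\,\E\big[(\zeta+\overline\zeta)^\alpha\zeta^k\big],
\]
where $\zeta=\xi+i\eta$ is complex normal. This is zero by \eqref{circ}, and these $k/2$ roots determine the polynomial.
\end{proof}

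\begin{theorem}\label{basic}
For $P\in\cP_k$ and $v\in\vnm$,
\begin{equation}\label{id}
\E\big[(X'vv'X)^\lv\,P(X+iY)\big]=\E\big[(v'XX'v)^\lv\,P(X+iY)\big]=b_k(\lv)\,P(v),
\end{equation}
where
\begin{equation}\label{b}
b_k(\lv)=M_m(\lv)\prod_{j=1}^m\alpha_j(\alpha_j-2)\cdots(\alpha_j-k+2).
\end{equation}
\end{theorem}

\begin{proof}
Complete $v$ to an orthogonal matrix $[v,v_\perp]$ and write
\[
X+iY=v(A+iB)+v_\perp C,\qquad A=v'X,\quad B=v'Y,\quad C=v_\perp'(X+iY).
\]
The matrices $A,B,C$ are independent, $A$ and $B$ are Gaussian of size $m\times m$, and $C$ has independent complex normal entries. The two weights in \eqref{id} are $(A'A)^\lv$ and $(AA')^\lv$, so by \eqref{erase} we may replace $C$ by $0$. As $P(v(A+iB))=P(v)\det(A+iB)^k$, the two expectations are equal to $P(v)$ times
\[
J=\E\big[(A'A)^\lv\det(A+iB)^k\big]
\qquad\text{and}\qquad
\E\big[(AA')^\lv\det(A+iB)^k\big],
\]
respectively. Transposing $A$ and $B$ shows that the second number is also $J$.

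To compute $J$, write $A=\gamma t$ with $\gamma\in O(m)$, $t\in T_m$, and put $D=\gamma'B$. Given $A$, the matrix $D$ is Gaussian, so it is Gaussian and independent of $t$. Since $k$ is even,
\[
J=\E\Big[\det(t+iD)^k\prod_{j=1}^m t_{j,j}^{\lam_j}\Big].
\]
By Lemma \ref{bart}, the entries of $t+iD$ above the diagonal are independent complex normal variables, and they are independent of the entries on and below the diagonal. By \eqref{erase} we may replace them by $0$. The resulting matrix is lower triangular, and therefore
\[
J=\prod_{j=1}^m\E\big[t_{j,j}^{\lam_j}\,(t_{j,j}+iD_{j,j})^k\big]
=\prod_{j=1}^m\frac1{I(m-j)}\intl_0^\infty s^{\alpha_j}\,h_k(s)\,e^{-s^2/2}\,ds .
\]
Lemma \ref{herm} and \eqref{M} now give $J=b_k(\lv)$.
\end{proof}

\section{Proofs of main results}

\subsection{The eigenvalues on harmonic polynomials}
The next statement reduces to \eqref{FH} when $m=1$. Up to the normalization of $dv$, it is \cite[Corollary 5.3]{OR2}.

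\begin{corollary}\label{eig}
If $k$ is even and $P\in\cH_k$, then
\[
T^\lv P=\frac{b_k(\lv)}{M_n(\lv+\kv)}\,P\qquad\text{on }\vnm .
\]
\end{corollary}

\begin{proof}
The law of $Y$ is invariant under all rotations of $\bbr^{nm}$. By the mean value property of harmonic functions, $\E\,P(x+sY)=P(x)$ for real $s$. The left side is a polynomial in $s$, so the equality also holds for $s=i$. Hence $P(X+iY)$ may be replaced by $P(X)$ in \eqref{id}. Compare the second expectation there with Lemma \ref{polar}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Boundedness was shown in Section 4.1.

(i) Let $f\in L^\flat(\vnm)$ and $T^\lv f=0$ almost everywhere. In \eqref{radial} the frame $u$ is uniform, so
\[
\intl_{\vnm}f(v)\,(X'vv'X)^\lv\,dv=0\qquad\text{almost surely}.
\]
Fix $w\in\vnm$ and an even $k$, and let $P(x)=\det(w'x)^k\in\cP_k$. Multiply the last equality by $P(X+iY)$ and take the expectation. Fubini's theorem applies, because $|P(X+iY)|$ is at most a constant times $(\|X\|^2+\|Y\|^2)^{km/2}$, and
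\[
\E\big[\,|(X'vv'X)^\lv|\,(\|X\|^2+\|Y\|^2)^{km/2}\big]
\]
is finite and independent of $v$. By \eqref{b} and the hypothesis, $b_k(\lv)\neq0$. So \eqref{id} yields
\begin{equation}\label{mom}
\intl_{\vnm}f(v)\,\det(w'v)^k\,dv=0\qquad\text{for all } w\in\vnm,\quad k=0,2,4,\dots .
\end{equation}

Let $g$ be continuous and $O(m)$ right-invariant on $\vnm$, and put
\[
g_k(v)=\frac1{c_k}\intl_{\vnm}g(w)\det(w'v)^k\,dw,\qquad
c_k=\intl_{\vnm}\det(w'v)^k\,dw .
\]
The constant $c_k>0$ does not depend on $v$, so $\int fg_k\,dv=0$ by \eqref{mom}.

The singular values of $w'v$ are at most $1$, and they all equal $1$ only if $w$ and $v$ span the same subspace. Thus $|\det(w'v)|\le1$, with equality exactly for $w\in vO(m)$. Outside any open neighborhood of $vO(m)$ we have $|\det(w'v)|\le\rho$ for some $\rho<1$, whereas $|\det(w'v)|>(1+\rho)/2$ on a set of positive measure. Hence the probability measures $c_k^{-1}\det(w'v)^k\,dw$ concentrate at $vO(m)$ as $k\to\infty$. Consequently $g_k(v)\to g(v)$, and $|g_k|\le\max|g|$. By dominated convergence, $\int fg\,dv=0$. So $f$, as a function on $\gnm$, is orthogonal to all continuous functions, and $f=0$ almost everywhere.

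(ii) Let $\alpha_j\in\{0,2,4,\dots\}$ and $k>\alpha_j$. If $k$ is odd, then $\cH_k=\{0\}$. If $k$ is even, then one of the factors $\alpha_j,\alpha_j-2,\dots,\alpha_j-k+2$ of $b_k(\lv)$ is zero, and Corollary \ref{eig} shows that $T^\lv$ annihilates $\cH_k$.

Suppose that $2m\le n$. We use the standard example of an element of $\cH_k$ (cf. \cite{Herz}, \cite{TT}). Let $x_1$ and $x_2$ be the first and second blocks of $m$ rows of $x$, and put
\[
P(x)=\det(x_1+ix_2)^k,\qquad k=\alpha_j+2 .
\]
This polynomial belongs to $\cP_k$. It is harmonic, being a holomorphic function of the entries of $x_1+ix_2$. It equals $1$ at the frame with $x_1=I_m$ and all other entries zero. So $P$ restricts to a nonzero element of $L^\flat(\vnm)$ in the kernel of $T^\lv$. \qed

\subsection{Proof of Theorem \ref{main2}}
As in \cite{OR2}, we pass to orthogonal complements. For $u,v\in\vnm$, form the orthogonal matrix
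\[
[v,v_\perp]'\,[u,u_\perp]=\begin{bmatrix}a&b\\c&d\end{bmatrix},
\qquad a=v'u,\quad d=v_\perp'u_\perp .
\]
Its rows are orthonormal, so
\[
\begin{bmatrix}a&b\\c&d\end{bmatrix}
\begin{bmatrix}I_m&c'\\0&d'\end{bmatrix}
=\begin{bmatrix}a&0\\c&I_{n-m}\end{bmatrix},
\]
and $|\det a|=|\det d|$. The measure preserving bijection $\gnm\to G_{n,n-m}$ given by orthogonal complements therefore carries one $\lam$-cosine transform into the other. We may thus assume that $2m\le n$.

The numbers $\alpha_j$ are now $\lam,\lam+1,\dots,\lam+m-1$, and $\re\lam>-1$. By Theorem \ref{main}, injectivity fails exactly when one of them lies in $\{0,2,4,\dots\}$. For $m=1$ this means $\lam=0,2,4,\dots$, and for $m>1$ it means $\lam=0,1,2,\dots$. \qed

\begin{remark}
The assumption $2m\le n$ cannot be dropped from Theorem \ref{main}(ii). For $m=n-1\ge2$ and $\lv=(1,\dots,1)$ we have $\alpha_{m-1}=2$, yet the transform is injective by Theorem \ref{main2}.
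\end{remark}

\end{document}
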